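\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=14cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\VBP}{\mathsf{VBP}}

\begin{document}

\title{Ribbons and the complexity of Schur polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaugule, Kumar, Limaye, Mohapatra, She and Srinivasan proved that Schur
polynomials with widely spaced parts are as hard to compute as the
determinant, and asked for a characterisation covering all partitions.
We determine which Schur polynomials are this hard when the number of
variables $n$ is at least $2(\la_1+l(\la))$. Let $\rho$ be the minimum over
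$t$ of the number of ways to add a $t$-ribbon to $\la$. Once $\rho$ exceeds
a fixed power of $\log n$, a generic determinant of order $\rho^{\Omega(1)}$
reduces to $s_\la(x_1,\dots,x_n)$. On the other hand, this polynomial always
has a formula of size $n^{O(\log\rho+(\log\log n)^3)}$. Thus, if the known
formulas for the determinant are optimal, a family of such polynomials is
$\VBP$-complete precisely when $\rho$ grows polynomially. The main tool is
the factorisation of Schur functions twisted by roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

The Jacobi--Trudi identity expresses every Schur polynomial
$s_\la(x_1,\dots,x_n)$ as a determinant. When $|\la|\leq n^{O(1)}$ it
therefore has an arithmetic formula of size $n^{O(\log n)}$, by the algorithms
of Csanky and Berkowitz \cite{Cs,Be}. Some shapes are far easier: rows,
columns and hooks have formulas of polynomial size. Chaugule, Kumar, Limaye,
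Mohapatra, She and Srinivasan \cite{CK} found shapes which are not easier.
They showed that if $\la$ has $d$ parts, with $\la_i-\la_{i+1}\geq d-1$ and
$\la_d\geq d$, and if $n\geq\la_1+d$, then a small formula for $s_\la$ gives
one for the generic $d\times d$ determinant. The first open problem in
\cite[\S5]{CK} is to characterise the formula complexity of all Schur
polynomials.

Curticapean \cite{Cu} has proved a dichotomy of this kind for immanants, and
the question for monomial symmetric polynomials is taken up by Bl\"aser,
Curticapean, Dutta and Jindal \cite{BCDJ}. For Schur polynomials we know of no
classification beyond \cite{CK}. The rectangles, which give Toeplitz
determinants, are related to the work of Andrews and Wigderson \cite{AW} on
resultants and to Ferman's constant-depth lower bound for Hankel determinants
\cite{Fe}.

Here we show that one statistic decides whether $s_\la$ is as hard as the
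determinant. It is the least number $\rho(\la)$ of terms in the
Murnaghan--Nakayama expansion of $p_ts_\la$, as $t$ varies.

Our starting point is the method of Albion \cite{Al}, which builds on work of
Littlewood, Farahat and Macdonald. One regards $s_\la$ as a polynomial in the
independent variables $h_r$ and sorts the Jacobi--Trudi matrix by residues
modulo $t$. Twisting the alphabet by a $t$-th root of unity then makes the
matrix block diagonal. We use this in two ways. For the lower bound, sending a
twisted variable to infinity degenerates $s_\la$ to a smaller Schur function.
We prove that such degenerations, for varying $t$, expose a generic
determinant unless the boundary of $\la$ is nearly periodic. For the upper
bound, the sorted matrix is nearly Toeplitz, and further dissections by
residues evaluate its determinant in small depth.

Section~\ref{S2} fixes notation and Section~\ref{S3} states the results.
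Section~\ref{S4} contains lemmas on degenerations, binary words and matrix
series. These are combined in Section~\ref{S5}. We finish in Section~\ref{S6}
with some consequences and with what remains open.

\section{Preliminaries}\label{S2}

\subsection{Partitions and words}
We follow \cite{Ma} for partitions and symmetric functions. To a partition
$\la$ we attach the indicator function $w_\la\colon\Z\to\{0,1\}$ of
$\{\la_i-i:i\geq1\}$. Up to translation, every function equal to $1$ far to
the left and to $0$ far to the right arises from exactly one partition.

A \emph{word} is a finite string of zeros and ones, indexed from $0$. It
stands for the partition obtained by padding it with ones on the left and
zeros on the right. Thus $\la$ is represented by a word of length
$\la_1+l(\la)$. Conjugation reverses a word and exchanges its two letters.
A \emph{factor} is a block of consecutive letters. A word \emph{has period
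$p$} if it is a factor of a $p$-periodic function on $\Z$. Given $t$, we may
append zeros and cut a word into \emph{rows} of length $t$. The
\emph{columns} are then the residue classes modulo $t$, that is, the runners
of the abacus.

Adding a $t$-ribbon moves a one from $x$ to an empty position $x+t$. The
number of ways to do so is
\[
a_t(\la):=\#\{x:w_\la(x)=1,\ w_\la(x+t)=0\},
\qquad\text{and we put}\qquad \rho(\la):=\min_{t\geq1}a_t(\la).
\]
Every residue class contributes, so $a_t(\la)\geq t$. For a word $w$ let
$c_t(w)$ count the $x\in\Z$ at which the padded word has $w(x)\neq w(x+t)$.
Clearly $a_t\leq c_t$.

\subsection{Symmetric functions}
We regard symmetric functions as polynomials over $\C$ in $h_1,h_2,\dots$. Let
$\varphi_t$ be the homomorphism sending $h_r$ to $h_{r/t}$ if $t\mid r$ and to
$0$ otherwise. For a primitive $t$-th root of unity $\zeta$ we have
$f(y,\zeta y,\dots,\zeta^{t-1}y)=(\varphi_tf)(y^t)$. Writing $\la^{(r)}$ for
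the components of the $t$-quotient, we need the following result
\cite[Theorem~3.1]{Al}; see also \cite[p.~91]{Ma}.

\begin{theorem}\label{twist}
If $\la/\mu$ can be tiled by $t$-ribbons, then
$\varphi_ts_{\la/\mu}=\pm\prod_{r=0}^{t-1}s_{\la^{(r)}/\mu^{(r)}}$.
Otherwise $\varphi_ts_{\la/\mu}=0$.
\end{theorem}

Using Frobenius notation for hooks, put
\[
Z^\la_{ij}:=s_{\la/(i\mid j)}/s_\la\qquad(0\leq i,j<k).
\]
We call $\la$ \emph{$k$-generic} if these $k^2$ rational functions are
algebraically independent, or equivalently if their Jacobian has rank $k^2$.

For $l\geq\max(l(\la),k)$ consider the matrix $(B\mid C)=(h_{\la_i-i-c})$ with
rows $1\leq i\leq l$, where $B$ has columns $-l\leq c<0$ and $C$ has columns
$0\leq c<k$. If $\mu=(a\mid b)$ fits in a $k\times k$ square, then
$s_{\la/\mu}$ is, up to sign, the maximal minor on the columns $\mu_j-j$.
Multiplying by $B^{-1}$ gives
\begin{equation}\label{Z}
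Z^\la_{ij}=(-1)^j(B^{-1}C)_{-j-1,i},\qquad
s_{\la/\mu}/s_\la=\pm\det\big(Z^\la_{a_ib_j}\big).
\end{equation}

\subsection{Formulas and reductions}
Circuits have gates $+$ and $\times$ of fan-in two and may use complex
constants. A circuit of depth $\Delta$ unfolds to a formula of size
$O(2^\Delta)$. A \emph{projection} of a polynomial is obtained by substituting
affine linear forms for its variables. By interpolation, each homogeneous
component of a polynomial of degree $D$ is a linear combination of $D+1$
projections of it.

Let $\det_d$ be the generic determinant of order $d$. The class $\VBP$
consists of the families which are projections of determinants of polynomial
order. We call $(f_n)\in\VBP$ \emph{complete} if every $\det_d$ is a linear
combination of $d^{O(1)}$ projections of some $f_n$ with $n\leq d^{O(1)}$.

We write $\log$ for $\log_2$ and $e(\theta)$ for $\exp(2\pi i\theta)$. All
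implied constants are absolute.

\section{Summary of results}\label{S3}

Our main result finds a large determinant inside every Schur polynomial for
which $\rho$ is large.

\begin{theorem}\label{hard}
There is an absolute constant $C$ with the following property. If
$n\geq2(\la_1+l(\la))$, $d\geq2$ and $\rho(\la)\geq(d+\log n)^C$, then
$\det_d$ is a linear combination of at most $n^4$ projections of
$s_\la(x_1,\dots,x_n)$.
\end{theorem}

It is complemented by an upper bound in terms of the same statistic.

\begin{theorem}\label{easy}
For $n\geq\max(4,\la_1+l(\la))$, the polynomial $s_\la(x_1,\dots,x_n)$ has a
formula of size $n^{O(\log\rho(\la)+(\log\log n)^3)}$.
\end{theorem}

Together they give the classification.

\begin{coro}\label{dich}
For each $n$ let $\la[n]$ be a partition with
$n\geq2(\la[n]_1+l(\la[n]))$. Put $f_n=s_{\la[n]}(x_1,\dots,x_n)$ and
$\rho_n=\max_{m\leq n}\rho(\la[m])$.
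\begin{enumerate}
\item If $\rho_n\geq n^{\varepsilon}$ for some $\varepsilon>0$ and all large
$n$, then $(f_n)$ is $\VBP$-complete.
\item If $\rho_n=n^{o(1)}$, then $f_n$ has formulas of size $n^{o(\log n)}$.
\item If $\det_d$ requires formulas of size $d^{\Omega(\log d)}$, then the
condition in \textup{(1)} is also necessary for completeness.
\end{enumerate}
\end{coro}

The partitions of \cite{CK} have $\rho\geq d$, since for $t<d$ each of their
$d$ rows admits a $t$-ribbon. Wide spacing is not needed, however. The word
$(0^m1^m)^m$ gives a staircase built from $m\times m$ squares, in which
almost all consecutive parts are equal. It has $\rho\geq m$ and is hard. Nor
does the number of corners decide the matter: the ordinary staircase is a
$2$-core, so it has $\rho\leq2$, as do all rectangles.

Theorem~\ref{hard} rests on the following structural result.

\begin{theorem}\label{struct}
There are absolute constants $k_0$ and $C_0$ such that, if $k\geq k_0$,
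$\la_1+l(\la)\leq2^k$ and $\la$ is not $k$-generic, then
$a_p(\la)\leq k^{C_0}$ for some $p\leq2k$.
\end{theorem}

We have made no attempt to optimise $C_0$, and the value we obtain is very
large.

\section{Auxiliary results}\label{S4}

\subsection{Minors of partitions}
For $t\geq1$, let $E_t$ act on a padded word by erasing the last one in each
residue class modulo $t$. A \emph{minor} of a partition or word is anything
obtained from it by a sequence of maps $E_t$ and conjugations.

\begin{lemma}\label{mono}
If a minor of $\la$ is $k$-generic, then so is $\la$.
\end{lemma}

\begin{proof}
The involution $\omega$ sends $Z^\la_{ij}$ to $Z^{\la'}_{ji}$, which deals
with conjugation. Now let $Y=(y,\zeta y,\dots,\zeta^{t-1}y)$ and expand
$s_\la(X,Y)=\sum_\mu s_\mu(X)s_{\la/\mu}(Y)$. By Theorem~\ref{twist},
$s_{\la/\mu}(Y)=\pm y^{|\la/\mu|}$ if $\la/\mu$ is tileable and every
$\la^{(r)}/\mu^{(r)}$ is a horizontal strip, and it vanishes otherwise. There
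is a unique smallest such $\mu$, obtained by deleting the first row of each
$\la^{(r)}$. Its word is $E_tw_\la$ up to translation. For this $\mu$,
\[
s_\mu(X)=\pm\lim_{y\to\infty}y^{-|\la/\mu|}s_\la(X,Y)
\]
coefficientwise as polynomials in the $h_r(X)$. The skewing operators commute
with $f(X)\mapsto f(X,Y)$. Hence $Z^\la(X,Y)$ converges to $Z^\mu(X)$, along
with its derivatives, wherever $s_\mu(X)\neq0$. If the Jacobian of $Z^\mu$ has
rank $k^2$ at such a point, then so does that of $Z^\la(X,Y)$ for large $y$.
\end{proof}

\begin{lemma}\label{ops}
The following are minors of a word $w$.
\begin{enumerate}
\item Any factor of the padded word.
\item The \emph{$t$-core} of $w$. If $w$ has $h$ rows and $n_r$ ones in column
$r$, this is the word whose rows are the indicators of $S_j=\{r:n_r>j\}$,
$0\leq j<h$.
\item The letterwise product of two disjoint factors of equal length.
\item For rows $g_1,\dots,g_h$ of $w$, starting from the first, and any
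$b_1,\dots,b_h\in\{0,1\}$, the indicator of the set of columns $r$ with
$\sum_{i\leq j}(g_i(r)-b_i)\geq0$ for all $j\leq h$.
\end{enumerate}
\end{lemma}

\begin{proof}
A power of $E_1$ erases everything to the right of a given position. This and
its conjugate give (1). Applying $E_t^h$ gives (2), shifted by $h$ rows into
the padding. For (3), let the factors start at $x$ and $x+t$. Their product is
a prefix of the second row of the $t$-core of the factor on $[x,x+2t)$.

For (4), take $j=h,h-1,\dots,1$ in turn. Erase everything after row $j$, and
then apply $E_t$ if $b_j=1$. In each column the surviving ones are an initial
segment of the original ones. Let $\sigma(r)$ be their number, not counting
the padding, and taken negative when ones of the padding have been erased.
The first operation replaces $\sigma(r)$ by its minimum with
$\sum_{i\leq j}g_i(r)$, and the second subtracts $b_j$. At the end
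$\sigma(r)=\min_j\sum_{i\leq j}(g_i(r)-b_i)$. The last row of the left padding
is now the indicator of $\sigma\geq0$.
\end{proof}

We use (4) when no column under consideration is lexicographically larger
than $b$. Among those columns, it then selects exactly the ones equal to $b$.

\begin{lemma}\label{base}
Suppose a word has $l$ ones, and $k$ of them are each immediately preceded by
$2l$ zeros. Then it is $k$-generic.
\end{lemma}

\begin{proof}
Place the word so that it starts at $-l$, and index the rows of $(B\mid C)$ by
the positions $m$ of its ones, so that the entries are $h_{m-c}$. Call the $k$
given ones special. For special $m$ we have $m\geq l\geq k$, so the
$\theta_{m,c}=h_{m-c}$ with $0\leq c<k$ are $k^2$ distinct variables.

Row $m'$ of $B$ involves only indices in $[m'+1,m'+l]$. Since either $m'\geq m$
or $m'<m-2l$, no $\theta_{m,c}$ occurs in $B$. In $C$, the variable
$\theta_{m,c}$ occurs in position $(m,c)$ and otherwise only in later columns.
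By \eqref{Z}, the Jacobian of $Z$ with respect to the $\theta_{m,c}$ is
therefore block triangular. Up to signs, each diagonal block is the submatrix
of $B^{-1}$ with rows $-k,\dots,-1$ and the special columns. By Jacobi's
theorem its determinant is $\pm(\det B)^{-1}$ times the minor of $B$ on the
non-special rows and the columns $-l,\dots,-k-1$. That minor is a
Jacobi--Trudi determinant for a Schur function, so it is nonzero.
\end{proof}

Limits were used only to certify genericity. The reduction itself is exact.

\begin{prop}\label{univ}
If $\la$ is $k$-generic, $|\nu|\leq k$ and $n\geq\la_1+l(\la)+m$, then
$s_\nu(y_1,\dots,y_m)$ is a linear combination of $(k+1)(|\la|+1)$ projections
of $s_\la(x_1,\dots,x_n)$.
\end{prop}

\begin{proof}
The functions $s_{\la/\mu}$ involve only $h_1,\dots,h_L$ with
$L=\la_1+l(\la)$. Any values of these are attained by an alphabet of $L$
complex numbers. Hence the values of $Z^\la$ on such alphabets include a
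nonempty Zariski open set of $k\times k$ matrices.

Write $\nu=(a\mid b)$, and let $Z_0$ have ones in the positions $(a_i,b_i)$
and zeros elsewhere. Choose a line $Z_0+\epsilon Z_1$ which meets the open
set. For all but finitely many $\epsilon$ there is then an alphabet
$X_\epsilon$ with $Z^\la(X_\epsilon)=Z_0+\epsilon Z_1$. By \eqref{Z}, the part
of degree $|\nu|$ in $Y$ of $s_\la(X_\epsilon,Y)/s_\la(X_\epsilon)$ is
\[
\sum_{\mu=(a'\mid b'),\ |\mu|=|\nu|}
\pm\det\big((Z_0+\epsilon Z_1)_{a'_ib'_j}\big)\,s_\mu(Y).
\]
This is a polynomial of degree at most $k$ in $\epsilon$. Its value at
$\epsilon=0$ is $\pm s_\nu(Y)$, because a nonzero minor of $Z_0$ comes from a
subset of the diagonal hooks of $\nu$. Interpolate from $k+1$ admissible
values of $\epsilon$.
\end{proof}

\subsection{Tame words}
In this subsection $k$ is sufficiently large, and a word is \emph{tame} if it
is not $k$-generic. Minors of tame words are tame, and no tame word satisfies
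the hypothesis of Lemma~\ref{base}.

\begin{lemma}\label{sparse}
Let $t\leq2^k$. A tame word with $2k+1$ rows of length $t$, each containing a
one, has at least $t/k^3$ ones.
\end{lemma}

\begin{proof}
Suppose it has $l<t/k^3$ ones. A \emph{gap} is a maximal run of zeros between
two ones. By Lemma~\ref{base}, among the gaps preceding at most $j$
consecutive ones, fewer than $k$ have length at least $2j$. So for $j\leq l$
the word has at most $k\lceil l/j\rceil\leq2kl/j$ gaps of length at least
$2j$. The ones and the gaps shorter than $2l$ therefore occupy at most
\[
2l+2\sum_{j\leq l}2kl/j=O(k^2l)<t
\]
positions in all. Choose a one in each of the $k+1$ odd-numbered rows. Between
two successive choices there must be a gap of length at least $2l$. This gives
$k$ such gaps, contradicting Lemma~\ref{base}.
\end{proof}

From now on put $H=k^{40}$.

\begin{lemma}\label{prime}
Let $t$ be a prime with $k^5\leq t\leq2^k$. In a tame word, the numbers of
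ones in any two residue classes modulo $t$ differ by at most $H$.
\end{lemma}

\begin{proof}
Otherwise the $t$-core has $H$ consecutive rows which are neither empty nor
full. Put $j=\lceil9\log k\rceil$ and $h=(2k+1)3^j\leq k^{17}$. The rows are
nested, so there are $h$ consecutive ones among them whose first and last
differ in at most $2ht/H$ columns. They form a tame word $u$ with the
following property. There is a nonempty $S\subseteq\Z/t\Z$ such that
$u(x)=1$ whenever $x\bmod t\in S$, and $u$ has at most
$2h^2t/H\leq t/k^5$ other ones. Conjugating $u$ if necessary, we may assume
$|S|\leq t/2$.

By the Cauchy--Davenport theorem, $S\cap(S-d)$ is nonempty for at least
$2|S|-1$ residues $d$. The sizes of these sets sum to $|S|^2$. So there is
$0\leq d<t$ with
\[
0<|S\cap(S-d)|\leq\max(1,2|S|/3).
\]
Multiply the first third of $u$ by the factor of the same length starting at
$ht/3+d$. The product is tame and has $h/3$ rows. It has the property above
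for $S\cap(S-d)$, and the number of other ones has not grown.

After $j$ such steps there are $2k+1$ rows, and
$|S|\leq\max(1,(2/3)^jt)\leq t/k^5$. The word then has at most
$(2k+2)t/k^5$ ones, contradicting Lemma~\ref{sparse}.
\end{proof}

The next lemma shows that the periodic parts of a tame word share one small
period.

\begin{lemma}\label{common}
If a tame word $w$ is a concatenation of $\beta$ words, each having a period
at most $P$, then $c_p(w)=O(\beta^2k^3P^3)$ for some $p\leq2k$.
\end{lemma}

\begin{proof}
We first claim that if $f\colon\Z\to\{0,1\}$ has minimal period $q$ and has a
tame factor of length $(k+2)q^2$, then $q\leq2k$. Take $q$ rows of length
$(k+1)q+1$ in this factor. Up to a translation of $f$, column $r$ reads
$f(r),\dots,f(r+q-1)$. Two columns are thus equal exactly when they are
congruent modulo $q$. Selecting the lexicographically largest by
Lemma~\ref{ops}(4), we obtain the minor $(0^{q-1}1)^k$. Lemma~\ref{base} now
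gives $q\leq2k$.

Put $A=(k+2)(2kP)^2$ and choose a prime $t$ between $(\beta+1)A$ and
$2(\beta+1)A$. Cut $w$ into rows of length $t$. There is an interval $I$ of
$A$ columns on which every row lies within one piece, or within the appended
zeros. Extend each piece to a function on $\Z$ of period at most $P$. On $I$,
row $j$ then agrees with a translate $g_j$ of one of these functions, or with
$g_j=0$.

Let $G_j$ be the set of $r\in\Z$ for which $(g_1(r),\dots,g_j(r))$ is
lexicographically largest, with $G_0=\Z$. Then $G_j$ is either $G_{j-1}$ or
$G_{j-1}\cap\{g_j=1\}$, so its minimal period is at most $P$ times that of
$G_{j-1}$. By Lemma~\ref{ops}(4) its indicator on $I$ is tame. Induction and
the claim show that every $G_j$ has a period at most $2k$.

Let $p\leq2k$ be a period of the last $G_j$, and let $r$ belong to this set.
Then $g_j(r)=g_j(r+p)$ for every row $j$. A piece of length at least $(P+2)t$
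contains $P$ consecutive rows, and $t$ is coprime to its period. These rows
therefore test every residue class of that period, so the piece has period
$p$. Counting the shorter pieces and the junctions gives
$c_p(w)\leq\beta(P+2)t+(\beta+1)p$.
\end{proof}

For a word or finitely supported function $u$, write
$\hat u(\theta)=\sum_xu(x)e(-\theta x)$.

\begin{lemma}\label{spec}
Let $u$ be tame and $Q\geq2k$. There is $p\leq2k$ such that
$|\hat u(\xi)|\leq Q^{15}$ for every fraction $\xi$ with denominator at most
$Q$ and $p\xi\notin\Z$.
\end{lemma}

\begin{proof}
Call $\xi$ large if its denominator is at most $Q$ and
$|\hat u(\xi)|>Q^{15}$. Let $v\leq Q^2$ and let $y$ be the $v$-core of $u$.
Its rows are nested, so it is a concatenation of at most $v+1$ words of period
$v$. Lemma~\ref{common} gives $p_v\leq2k$ with $c_{p_v}(y)=O(Q^{13})$. If
$v\xi\in\Z$ then $\hat u(\xi)=\hat y(\xi)$, and so
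\[
|e(p_v\xi)-1|\,|\hat u(\xi)|\leq c_{p_v}(y)+p_v=O(Q^{13}).
\]
If $\xi$ is also large, this forces $p_v\xi\in\Z$, since otherwise
$|e(p_v\xi)-1|\geq4/Q$. Thus any set of large fractions with a common
denominator at most $Q^2$ has one at most $2k$. As $2kQ\leq Q^2$, we may
adjoin the large fractions one at a time.
\end{proof}

The following argument adapts Roth's method for discrepancy in arithmetic
progressions \cite{Ro}. We need Vinogradov's estimate in Vaughan's form
\cite[Chapter~25]{Da}: if $(a,q)=1$ and $|\alpha-a/q|\leq q^{-2}$, then
\begin{equation}\label{vino}
\sum_{m\leq X}\Lambda(m)e(m\alpha)
=O\big((Xq^{-1/2}+X^{4/5}+X^{1/2}q^{1/2})\log^4X\big),
\end{equation}
where $\Lambda$ is the von Mangoldt function. Put $K=k^{130}$.

\begin{prop}\label{pieces}
A tame word of length $L\geq K^{100}$ is a concatenation of at most $L/k^{49}$
words, each having a period at most $2k$.
\end{prop}

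\begin{proof}
Let $f$ be the word extended by zeros on both sides. Put $Q=K^4$, $m=Q^{18}$
and $T=K^{80}$. Call $\theta\in\mathbb{R}/\Z$ \emph{major} if it lies within
$Q/T$ of a fraction with denominator at most $Q$, and \emph{minor} otherwise.

For a prime $t\in(T,2T]$ and $0\leq d<T$, the function
\[
x\longmapsto\sum_{0\leq i<K}\big(f(x+it)-f(x+d+it)\big)
\]
is supported on at most $2L$ points. It is bounded by $H$, by
Lemma~\ref{prime} applied to the letters in $[x,x+Kt)$. Parseval's identity
gives
\begin{equation}\label{pars}
\int_0^1|\hat f(\theta)|^2\,|1-e(d\theta)|^2
\Big|\sum_{0\leq i<K}e(it\theta)\Big|^2\mathrm d\theta\leq2H^2L.
\end{equation}

Let $\theta$ be minor. Its distance from $\Z$ exceeds $1/T$, so the mean of
$|1-e(d\theta)|^2$ over $d$ is at least $1$. For $0<h<K$, Dirichlet's theorem
gives a reduced fraction $a/q$ with $q\leq T/K^3$ and
$|h\theta-a/q|\leq K^3/(qT)$. Since $\theta$ is minor, $q>K^3$. By
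\eqref{vino}, the mean of $e(ht\theta)$ over the primes $t$, weighted by
$\log t$, is $O(K^{-3/2}\log^4K)$. In particular its modulus is at most
$1/(2K)$. Expanding the last square in \eqref{pars} shows that its mean is at
least $K/2$. Averaging \eqref{pars} over $d$ and $t$ therefore yields
\[
\int_{\text{minor}}|\hat f|^2\leq4H^2L/K.
\]

Let $\xi$ run over the fractions in $[0,1)$ with denominator at most $Q$, and
set
\[
F(x)=\frac1m\sum_\xi\sum_{0\leq y<m}f(x+y)e(-\xi y).
\]
Then $\hat F=\Psi\hat f$, where
$\Psi(\theta)=m^{-1}\sum_\xi\sum_ye((\theta-\xi)y)$. There are at most $Q^2$
fractions and they are at least $Q^{-2}$ apart. Those other than the nearest
to $\theta$ thus contribute at most $Q^4/m$ in total. Hence $|\Psi|\leq2$
everywhere, and $|\Psi-1|\leq2\pi mQ/T+Q^4/m\leq1/K$ at major points. It
follows that $\sum_x|f-F|^2=O(H^2L/K)$. Calling $x$ \emph{bad} if
$|f(x)-F(x)|\geq1/4$, there are $O(H^2L/K)$ bad positions.

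Now take $x_0\geq0$, and let $p\leq2k$ be given by Lemma~\ref{spec} for the
word $u=f(x_0)\cdots f(x_0+m-1)$. For $0\leq j<K$,
\[
\Big|F(x_0+j)-\frac1m\sum_{\xi:\,p\xi\in\Z}\hat u(\xi)e(\xi j)\Big|
\leq\frac{Q^2(Q^{15}+2K)}{m}<\frac14.
\]
The sum on the left has period $p$ in $j$. So if $x$ and $x+p$ lie in
$[x_0,x_0+K)$ and neither is bad, then $|f(x)-f(x+p)|<1$, that is,
$f(x)=f(x+p)$. Cut the word at the multiples of $K$ and on both sides of each
bad position. This gives $O(H^2L/K)=O(L/k^{50})$ pieces of the required kind.
\end{proof}

\subsection{Factorisation of matrix series}
This subsection is needed only for Theorem~\ref{easy}. Fix $r\geq2$. A
\emph{symbol of slope $S$} is a series
\[
F=I+\sum_{d\geq1}\sum_{|e|\leq Sd}F_{d,e}\,q^dz^e
\]
with $r\times r$ matrix coefficients. Let $P_+$ and $P_-$ extract the
nonnegative and the negative powers of $z$. There is a unique
\emph{Wiener--Hopf factorisation} $F=F_-F_+$ with $P_+F_-=I$, $P_-F_+=0$ and
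$F_\pm\equiv I\bmod q$. Indeed, the coefficients of $q^d$ are determined by
\[
(F_\pm)_d=P_\pm\Big(F_d-\sum_{0<i<d}(F_-)_i(F_+)_{d-i}\Big).
\]
This recurrence also shows the following.
\begin{equation}\label{homog}
\parbox{11cm}{The coefficient of $q^dz^e$ in $F_\pm$ is an integer
combination of products $F_{d_1,e_1}\cdots F_{d_j,e_j}$ with $\sum d_i=d$ and
$\sum e_i=e$.}
\end{equation}
In particular $F_\pm$ have slope $S$.

The \emph{level} of a coefficient of $q^d$ is $\lfloor\log d\rfloor$. A circuit
has \emph{rate $b$ and lag $\ell$} if every path from an input of level $u$ to
an output of level $v$ has $u\leq v$ and length at most $b(v-u)+\ell$. When
circuits of rate $b$ are composed, the rate stays $b$ and the lags add. Only
depth matters to us, so we may build a separate circuit for each output. Let
$\W(\sigma,\kappa)$ be the problem of computing the coefficients of $F_\pm$ of
level less than $\kappa$, for $F$ of slope $2^\sigma$.

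Consider slopes $2^{O(\sigma)}$ and levels $O(\sigma)$. Multiplication has
rate $0$ and lag $O(\sigma+\log r)$. So do evaluation and interpolation at
$2^{O(\sigma)}$ values of an auxiliary variable. Inversion has the same lag
and a rate $b_0=O(\log r)$. To see this, put $X_0=I$ and
$X_{j+1}=X_j(2I-F^{[j]}X_j)$, where $F^{[j]}$ omits the terms of level above
$j$. Then $X_j\equiv F^{-1}\bmod q^{2^j}$, and $X_j$ has degree at most $j2^j$
in $q$. For the outputs of level $v$, compute $X_{v+1}$ numerically on a grid
of $2^{O(\sigma)}$ points $(q,z)$ and interpolate. Each step has depth
$O(\log r)$, and an input of level $u$ first enters at step $u$.

In the next two lemmas $b\geq b_0$. The first dissects $F$ by the residues of
the exponents of $z$, as $\varphi_t$ does, but keeps track of the residue with
a root of unity.

\begin{lemma}\label{V}
If $\sigma\geq\kappa$ and $\W(\sigma,\kappa)$ can be solved with rate $b$ and
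lag $\ell$, then $\W(2\sigma-\kappa,\kappa)$ can be solved with rate $b$ and
lag $2\ell+O(\sigma+\log r)$.
\end{lemma}

\begin{proof}
Put $t=2^{\sigma-\kappa}$. In $F$ replace $z^{te+i}$, where $0\leq i<t$, by
$y^ew^i$. The result $\Phi(y,w)$ has slope $2^\sigma$ in $y$ and satisfies
$F=\Phi(z^t,z)$. Factorise it with respect to $y$. The coefficient of $q^d$ in
$\Phi_\pm$ is a polynomial in $w$ of degree less than $td\leq2^\sigma$. We
obtain it by running the given circuit in parallel with $w$ equal to each
$2^\sigma$-th root of unity, and interpolating.

Now $F=AB$ with $A=\Phi_-(z^t,z)$ and $B=\Phi_+(z^t,z)$. As $B$ has no
negative powers of $z$, we have $F_+=A_+B$ and $F_-=FF_+^{-1}$. Every monomial
$q^dz^e$ of $A$ has $e\leq td$. By \eqref{homog}, monomials with $e<-2^\sigma$
therefore do not affect $A_+$ modulo $q^{2^\kappa}$. Deleting them leaves a
symbol of slope $2^\sigma$, so a second use of the given circuit yields $A_+$.
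\end{proof}

The second lemma is a Newton step which dissects the exponents of $q$.

\begin{lemma}\label{N}
If $\W(\sigma+2\kappa,\kappa)$ can be solved with rate $b$ and lag $\ell$,
then $\W(\sigma,2\kappa)$ can be solved with rate $b+\ell/\kappa$ and lag
$\ell+O(\sigma+\kappa+\log r)$.
\end{lemma}

\begin{proof}
Outputs of level $v<\kappa$ come from the given circuit. For
$\kappa\leq v<2\kappa$ put $\alpha=v+1-\kappa$ and $a=2^\alpha$. First use the
given circuit to compute the truncations $U$ of $F_-$ and $V$ of $F_+$ modulo
$q^a$. Then $G=U^{-1}FV^{-1}\equiv I\bmod q^a$, and $F_-=UG_-$, $F_+=G_+V$.

In $G$ replace $q^{aj+i}$, where $0\leq i<a$, by $p^jw^i$. As a series in $p$
the result has slope at most $2^{\sigma+\alpha+1}\leq2^{\sigma+2\kappa}$.
Factorise it modulo $p^{2^\kappa}$ with the given circuit, interpolating in
$w$ from $2^{2\kappa}$ values. Substituting $p=q^a$ and $w=q$ gives $G_\pm$
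modulo $q^{2^{v+1}}$.

The first substitution lowers levels by exactly $\alpha$, and the second
raises them by at least $\alpha$. So a path from level $u$ to level $v$ has
length at most $b(v-u)+\ell+O(\sigma+\kappa+\log r)$, with a further $\ell$ if
it passes through the computation of $U$ and $V$. In that case $u<\alpha$, so
$v-u\geq\kappa$ and the extra $\ell$ is absorbed by the new rate.
\end{proof}

\begin{prop}\label{WH}
For $J\geq7$, the problem $\W(2^J,2^J)$ can be solved in depth
$O(2^J(J^3+\log r))$.
\end{prop}

\begin{proof}
Choose $i_0\leq J$ with $J^2\leq2^{i_0}<2J^2$. Put
$\sigma_i=(2(J-i)+1)2^i$ for $i_0\leq i\leq J$, and
$\sigma_i=\sigma_{i+1}+2^{i+1}$ for $i<i_0$. We solve $\W(\sigma_i,2^i)$ with
rate $b_i$ and lag $\ell_i$. For $i=0$ the outputs are among the inputs, so
$\ell_0=0$.

For $i<i_0$ we have $\sigma_i=O(J^3)$ and we apply Lemma~\ref{N} alone. This
gives $\ell_i=O(i(J^3+\log r))$ for $i\leq i_0$. Since
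$b_{i+1}=b_i+\ell_i/2^i$, it follows that $b_{i_0}=O(J^3+\log r)$.

For $i\geq i_0$ we apply Lemma~\ref{V} and then Lemma~\ref{N}. This is
permissible because $\sigma_{i+1}=2\sigma_i-4\cdot2^i$. We obtain
\[
\ell_{i+1}=2\ell_i+O(J2^i+\log r),\qquad b_{i+1}\leq b_i+\ell_{i+1}/2^i.
\]
Hence $\ell_i/2^i=O(J^2+J^{-1}\log r)$ for $i_0\leq i\leq J$, and
$b_J=O(J^3+\log r)$. The depth is at most $b_J2^J+\ell_J$.
\end{proof}

\section{Proofs of theorems}\label{S5}

\subsection{An example}
Consider again $w=(0^m1^m)^m$ and let $k=\lfloor(m-1)/2\rfloor$. Multiply the
first $2mk$ letters by the factor of the same length starting at $2mk+m+1$.
Each block of ones overlaps a block in the other factor in exactly one place,
so the product is $(0^{2m-1}1)^k$. By Lemmas~\ref{mono}--\ref{base}, $w$ is
$k$-generic. In general the blocks have unrelated lengths. We handle this by
passing to a suitable core, which folds the irregularities of $w$ into a short
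word.

\subsection{Proof of Theorem~\ref{struct}}
Let $w$ be the word of $\la$. It is tame and has length at most $2^k$. Let
$\sum_{i=0}^D\phi_iz^i$ be the product of the cyclotomic polynomials of orders
$1,\dots,2k$, so that $D\leq4k^2$. Put $(\Phi f)(x)=\sum_i\phi_if(x+i)$. Then
$\Phi$ annihilates every function with a period at most $2k$. A \emph{defect}
of a word $u$ is a position $x$ such that $[x,x+D]$ lies within $u$ and
$(\Phi u)(x)\neq0$.

We claim that $w$ has fewer than $R=K^{100}$ defects. Otherwise some prefix
$u$ has exactly $R$. Let $f$ be $u$ extended by zeros on both sides. The
support of $\Phi f$ has between $R$ and $R+2D$ points. The difference of two of
these points has at most $k+1$ prime factors, while the interval
$(Rk^3,2Rk^3]$ contains $\Omega(Rk^3/\log k)$ primes. By averaging, there is a
prime $t$ in this interval for which at most $O(R\log k/k^2)\leq R/2$ points
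of the support share their residue modulo $t$ with another.

Let $n_r$ count the ones of $u$ in class $r$, viewed as a $t$-periodic
function. Then
\[
(\Phi n)_r=\sum_{x\equiv r\ (\mathrm{mod}\ t)}(\Phi f)(x)
\]
is nonzero for at least $R/2$ residues $r$. By Lemma~\ref{prime}, $n_r$ is a
constant plus the sum of $H$ consecutive rows of the $t$-core of $u$. These
rows form a tame word $y$ of length $Ht$. Each $r<t-D$ with $(\Phi n)_r\neq0$
gives a defect in one of the rows, so $y$ has at least $R/2-D$ defects.

On the other hand, Proposition~\ref{pieces} cuts $y$ into at most
$Ht/k^{49}\leq2R/k^6$ pieces without defects. Each junction accounts for at
most $D$ defects, so $y$ has at most $8R/k^4$. This contradiction proves the
claim.

Cutting $w$ after each defect leaves at most $R$ words without defects.
Suppose one of them, say $u$, has length at least $K^{100}$. By
Proposition~\ref{pieces} it has a factor of length at least $k^{49}>D$ with a
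period $p\leq2k$. The periodic extension of this factor satisfies the same
recurrence as $u$, and agrees with $u$ in $D$ consecutive places. Since
$\phi_0\phi_D\neq0$, all of $u$ has period $p$. We cut the shorter words into
single letters.

Thus $w$ is a concatenation of at most $R^2$ words, each with a period at most
$2k$. By Lemma~\ref{common} there is $p\leq2k$ with
$a_p(\la)\leq c_p(w)=O(R^4k^6)$, which is at most a fixed power of $k$. \qed

\subsection{Proof of Theorem~\ref{hard}}
Let $k=\max(d^3,k_0,\lceil\log n\rceil)$. If $C$ is large enough then
$\rho(\la)>k^{C_0}$, so $\la$ is $k$-generic by Theorem~\ref{struct}. In
particular $s_{\la/(k)}\neq0$, so $k\leq\la_1\leq n/2$.

Put $\nu=(d^2,d^2-d,\dots,d)$ and $m=d^2+d$. Both $|\nu|$ and $m$ are at most
$k$. By Proposition~\ref{univ}, $s_\nu(y_1,\dots,y_m)$ is a linear combination
of $(k+1)(|\la|+1)$ projections of $s_\la(x_1,\dots,x_n)$.

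The last step is the argument of \cite{CK}. The entries of the Jacobi--Trudi
matrix of $\nu$ are distinct members of $h_1,\dots,h_{m-1}$. At the point whose
coordinates are the $m$-th roots of unity, these polynomials vanish. Their
differentials there are independent, because the coordinates are distinct. So
the part of degree $d$ in the expansion of $s_\nu$ about this point is the
determinant of $d^2$ independent linear forms. A linear substitution turns it
into $\det_d$. In all we use at most $(k+1)^2(|\la|+1)\leq n^4$ projections.
\qed

\subsection{Proof of Theorem~\ref{easy}}
Let $l=l(\la)$ and choose $t$ with $a_t(\la)=\rho$, so that $t\leq\rho$. The
required $h_j(x_1,\dots,x_n)$ can be computed in depth $O(\log n)$ by
interpolation. Take the Jacobi--Trudi matrix $(h_{m-c})$, with rows
$m=\la_i-i$ and columns $-l\leq c<0$. As in \cite[\S5.1]{Al}, sort its rows
and columns by residue modulo $t$, decreasing within each class. Call the
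result $M$.

Row $m$ directly follows row $m+t$, with at most $\rho$ exceptions. Column $c$
directly follows column $c+t$, with at most $t$ exceptions. Hence the matrix
$(M_{ij}-M_{i-1,j-1})$, in which missing entries count as zero, is supported
on $\rho$ rows and $\rho$ columns. We can write it as
$\sum_{i=1}^{2\rho}\alpha_i\beta_i^{\mathsf T}$, where the entries of the
vectors are constants or differences of $h$'s. In other words, $M$ has
displacement rank at most $2\rho$ in the sense of \cite{KKM}.

Identify vectors with polynomials in $z$. Summing along diagonals, the leading
$j\times j$ submatrix $M_j$ acts by
\[
M_jx=\sum_i\alpha_i(z)\,P_+\big(\beta_i(z^{-1})x\big)\bmod z^j.
\]
Consider the following system for series $x',x'',y_1,\dots,y_{2\rho}$ in $q$
with coefficients polynomial in $z$:
\begin{gather*}
x'=z^{j-1}+q\sum_i\alpha_iy_i,\qquad
x''=qP_+\Big(z^{-j}\sum_i\alpha_iy_i\Big),\\
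y_i=qP_+\big(\beta_i(z^{-1})(x'-z^jx'')\big).
\end{gather*}
It implies that $x=x'-z^jx''$ has degree less than $j$ and satisfies
$x=z^{j-1}+q^2M_jx$. By Cramer's rule,
\begin{equation}\label{ratio}
[z^{j-1}]x'=\det(I-q^2M_{j-1})/\det(I-q^2M_j).
\end{equation}

The system has the form $P_+(FX)=z^{j-1}\mathbf e_1$, where $\mathbf e_1$ is
the first unit vector and $F$ is a symbol of size $2\rho+2$ and slope $n$. Its
unique solution is $X=F_+^{-1}P_+(F_-^{-1}z^{j-1}\mathbf e_1)$. Apply
Proposition~\ref{WH} with the least $J\geq7$ such that $2^{2^J}>2n$. This
computes \eqref{ratio} modulo $q^{2l+1}$, for all $j\leq l$ in parallel, in
depth
\[
O\big(\log n\,(\log\rho+(\log\log n)^3)\big).
\]
As in Chistov's algorithm \cite{Ch}, the product of these series is
$1/\det(I-q^2M)$. We form the product by evaluation and interpolation, and
invert it, in further depth $O(\log n)$. The coefficient of $q^{2l}$ in the
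result is $\pm\det M=\pm s_\la$. Unfolding the circuit gives the formula. \qed

\subsection{Proof of Corollary~\ref{dich}}
The family lies in $\VBP$ by the Jacobi--Trudi identity. For (1), given a
large $d$, put $n=\lceil(2d)^{C/\varepsilon}\rceil$. Some $m\leq n$ has
$\rho(\la[m])\geq(2d)^C\geq(d+\log m)^C$, and Theorem~\ref{hard} applies.
Part (2) is immediate from Theorem~\ref{easy}.

For (3), suppose that $\det_d$ reduces to $f_m$ with $m\leq d^A$. By
Theorem~\ref{easy} it has a formula of size
$d^{O(\log\rho(\la[m])+(\log\log d)^3)}$, where the constant now depends on
the reduction. The hypothesis forces $\rho(\la[m])\geq d^{\delta}$ for some
fixed $\delta>0$ and all large $d$. Take $d=\lfloor n^{1/A}\rfloor$. \qed

\section{Other consequences}\label{S6}

\subsection{Constant depth}
The reduction in Theorem~\ref{hard} adds only a bounded number of layers of
unbounded fan-in. Limaye, Srinivasan and Tavenas \cite{LST} proved that the
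determinant has no constant-depth circuits of polynomial size over $\C$. The
same therefore holds, unconditionally, for every family in
Corollary~\ref{dich}(1).

\subsection{Universal characters}
The universal orthogonal and symplectic characters $\mathrm{o}_\la$,
$\mathrm{sp}_\la$ and $\mathrm{so}_\la$ of \cite{Al} all have $s_\la$ as their
component of top degree. Theorem~\ref{hard} thus holds for each of them,
evaluated at $x_1,\dots,x_n$, with $n^4$ replaced by $n^6$.

\subsection{Open problems}
Two parts of the question in \cite{CK} are not answered here. First, we have
classified the shapes which are as hard as the determinant, but we have not
determined exactly which of the others have formulas of polynomial size.
Second, some lower bound on $n$ is necessary in Theorem~\ref{hard}. For
example, if $\la=(m(n-1),\dots,m,0)$ then
\[
s_\la(x_1,\dots,x_n)=\prod_{i<j}\frac{x_i^{m+1}-x_j^{m+1}}{x_i-x_j}
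\]
has a small formula, although $\rho(\la)\geq n-1$ when $m\geq n$. A
classification for $n$ close to $l(\la)$ will need a different statistic.

\end{document}
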